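\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ob}{\mathcal{O}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Uniform null controllability for the semilinear damped wave equation with small mass under the geometric control condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a semilinear damped wave equation can be brought to rest, in any positive time, by controls that remain bounded as the mass tends to zero and converge to a null control of the semilinear heat equation. L\'opez, Zhang and Zuazua obtained this limit for the linear equation without potential under a multiplier condition, and Phung extended their result to the geometric control condition. Here the nonlinearity $f(t,x,y)$ is only required to be globally Lipschitz in $y$ and to vanish at $y=0$, and the dimension is arbitrary. The sole assumption on the control region is the necessary one, that it controls the free wave equation. For linear equations with bounded time-dependent potentials we also obtain uniformly bounded boundary controls.
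\end{abstract}

\section{Introduction}\label{S:intro}

Consider a vibrating body that occupies a region $D\subset\R^d$, is subject to friction, and can be pushed only in a subregion $\omega$. Its displacement solves the damped wave equation
\begin{equation}\label{eq:wave}
\begin{cases}
\e y_{tt}+y_t-\Delta y+f(t,x,y)=1_\omega h, & x\in D,\\
y=0, & x\in\partial D,\\
y(0)=y_0,\quad y_t(0)=y_1.
\end{cases}
\end{equation}
Here $\e>0$ is the mass, $f$ is a nonlinear restoring force, and $h$ is the control. We call $h$ a null control if $y(T)=y_t(T)=0$. For $\e=0$ the equation becomes the semilinear heat equation
\begin{equation}\label{eq:heat}
\begin{cases}
y_t-\Delta y+f(t,x,y)=1_\omega h, & x\in D,\\
y=0 \text{ on }\partial D,\qquad y(0)=y_0,
\end{cases}
\end{equation}
for which a null control is one that gives $y(T)=0$. We ask whether \eqref{eq:wave} has null controls that stay bounded as $\e\to0$ and converge to a null control of \eqref{eq:heat}.

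The study of the relation between hyperbolic and parabolic control goes back to Russell \cite{russell}. For $f=0$ the question above was answered by L\'opez and Zuazua \cite{lz} when $d=1$. L\'opez, Zhang and Zuazua \cite{lzz} answered it in any dimension when $\omega$ is a neighborhood of a part of the boundary that satisfies the multiplier condition. Phung \cite{phung} replaced that hypothesis by the geometric control condition (GCC) of Bardos, Lebeau and Rauch \cite{blr}.

These works concern an equation whose Fourier modes evolve independently. Linearizing \eqref{eq:wave} leads instead to
\begin{equation}\label{eq:adj}
\e u_{tt}+u_t-\Delta u+a(t,x)u=0,\qquad u|_{\partial D}=0,
\end{equation}
where the potential $a$ is merely bounded and couples all of the modes. For fixed $\e$, hyperbolic Carleman estimates apply to \eqref{eq:adj} under convexity conditions stronger than the GCC \cite{dzz}, but the resulting constants diverge as $\e\to0$. To our knowledge no bound uniform in $\e$ has been proved for \eqref{eq:adj} or for \eqref{eq:wave} with general $a$ and $f$, even when $d=1$. Under the GCC alone there is a further obstacle. Controllability of wave equations with time-dependent coefficients under that condition was a longstanding problem \cite[Remark 7.5]{zhang}, and Liao, L\"u and Zhang \cite{llz} have recently given a counterexample to observability with a time-dependent potential.

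We show that this obstacle disappears when the mass is small. Suppose that $\omega$ observes the free wave equation, $|a|\le L$ and $0<T\le1$. Theorem \ref{thm:obs} states that, for all $\e$ below an explicit threshold, solutions of \eqref{eq:adj} satisfy
\begin{equation}\label{eq:intro-obs}
|u(T)|_{L^2(D)}^2+\e|u_t(T)|_{H^{-1}(D)}^2\le e^{C(1/T+L^{2/3}+LT)}\int_0^T\!\!\int_\omega|u|^2\,dx\,dt .
\end{equation}
The constant has the same form as the one known for the heat equation, and there is a corresponding inequality for boundary observation. From \eqref{eq:intro-obs} we deduce that \eqref{eq:wave} has uniformly bounded null controls for every globally Lipschitz $f$ that vanishes at zero. Every control that brings \eqref{eq:heat} to rest before time $T$ is then within $O(\sqrt\e)$ of a null control of \eqref{eq:wave}. If $\omega$ is an arbitrary open set, bounded controls still bring the state to within $O(e^{-cT/\e})$ of rest.

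As in \cite{lz,lzz}, we play an exponentially small remainder against a crude observability constant. The two weighted estimates that supply these ingredients are new, and both are strong enough to absorb a time-dependent potential. The first is a Carleman estimate that is uniform in $\e$. It is proved by separating the overdamped frequencies, where the operator behaves like the heat operator, from the underdamped ones, where friction alone controls the solution. The second has a Gaussian weight in time and no weight in space, which is why no convexity is needed. It shows that a solution which is very small on $\omega$ cannot have a decay rate in the interior of the range $[0,1/\e]$. The first estimate, used in both directions of time, rules out the two ends of that range.

Section \ref{S:notation} fixes the hypotheses, Section \ref{S:heat} recalls the parabolic theory, and Section \ref{S:main} contains the statements. Energy estimates are collected in Section \ref{S:energy}. The two weighted estimates occupy Sections \ref{S:carleman} and \ref{S:gauss}. Sections \ref{S:obs}, \ref{S:control} and \ref{S:conv} prove observability, controllability and convergence, respectively.

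\section{Assumptions and notations}\label{S:notation}

Let $D\subset\R^d$, $d\ge1$, be a bounded connected open set with smooth boundary. The Laplacian, gradient, Hessian, outward normal $\nu$ and all measures are those of a fixed smooth Riemannian metric on $\overline D$, for example the Euclidean one.

\begin{assumption}\label{as:f}
The functions $a$ and $f$ are real and measurable, and for some $L\ge0$,
\[
|a(t,x)|\le L,\qquad f(t,x,0)=0,\qquad |f(t,x,y)-f(t,x,z)|\le L|y-z|.
\]
\end{assumption}
This assumption is in force everywhere below.

Let $H=L^2(D)$, with norm $|\cdot|$ and inner product $(\cdot,\cdot)$. Functions may be complex valued in Sections \ref{S:energy}--\ref{S:obs}. Let $A=-\Delta$ with Dirichlet conditions, with eigenvalues $0<\alpha_1\le\alpha_2\le\cdots$. We write $H^r$ for the scale of spaces with norms $|v|_r=|A^{r/2}v|$. Thus $H^1=H^1_0(D)$ and $H^2=H^2(D)\cap H_0^1(D)$.

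We treat two cases together.
\begin{itemize}
\item In the \emph{interior case}, $\omega\subset D$ is open and nonempty, and the control system is \eqref{eq:wave}. We set $\Gamma=\emptyset$, $U=L^2(\omega)$, $Bv=v|_\omega$ and $m=0$.
\item In the \emph{boundary case}, $\Gamma\subset\partial D$ is relatively open and nonempty, and the control system is
\begin{equation}\label{eq:bdry}
\e y_{tt}+y_t-\Delta y+a(t,x)y=0\ \text{ in }D,\qquad y=1_\Gamma h\ \text{ on }\partial D,
\end{equation}
solved by transposition. We set $\omega=\emptyset$, $U=L^2(\Gamma)$, $Bv=\partial_\nu v|_\Gamma$ and $m=1$.
\end{itemize}
The state $Y=(y,y_t)$ belongs to $H^{1-m}\times H^{-m}$, which we equip with the norm
\[
[(y_0,y_1)]_\e^2=|y_0+\e y_1|_{-m}^2+\e|y_0|_{1-m}^2 .
\]
As $\e\to0$ this norm tends to $|y_0|_{-m}$.

A prime denotes a time derivative. The norm of $L^2(I;H)$ or $L^2(I;U)$ is written $\|\cdot\|_I$, and $I$ is omitted when $I=\R$. If $w''+Aw=F$ on $(0,S)$, then
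\begin{equation}\label{eq:adm}
\|Bw\|_{(0,S)}\le C_S\big(|w(0)|_m+|w'(0)|_{m-1}+\|F\|_{(0,S)}\big).
\end{equation}
This is the energy estimate if $m=0$ and the hidden regularity estimate of \cite{llt} if $m=1$. Our geometric hypothesis is the reverse inequality.

\begin{assumption}\label{as:W}
There exist $S,C>0$ such that every solution of $w''+Aw=0$ with data in $H^m\times H^{m-1}$ satisfies
\[
|w(0)|_m+|w'(0)|_{m-1}\le C\|Bw\|_{(0,S)} .
\]
\end{assumption}

By \cite{blr}, Assumption \ref{as:W} holds if rays have no contact of infinite order with $\partial D$ and every generalized ray enters $\omega$, or meets $\Gamma$ at a nondiffractive point, within a fixed time. It always holds when $d=1$.

Set $Pu=\e u''+u'+Au$, so that \eqref{eq:adj} reads $Pu+au=0$. By a solution of this equation we always mean one with $(u,u')$ continuous in $H^1\times H$. Its energies are
\[
E_r(t)=\big(|u(t)|_r^2+\e|u'(t)|_{r-1}^2\big)^{1/2},\qquad r=0,1.
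\]
For any $t_0$, the substitution
\begin{equation}\label{eq:subst}
k=\frac1{2\sqrt\e},\qquad t=t_0+\frac s{2k},\qquad w(s)=e^{ks}u(t)
\end{equation}
turns \eqref{eq:adj} into
\begin{equation}\label{eq:kg}
w''+(A-k^2)w+aw=0,
\end{equation}
where $a$ is now regarded as a function of $(s,x)$.

Let $\mathcal X$ be the set of compactly supported $u\in C(\R;H^1)\cap C^1(\R;H)$ with $u''+Au\in L^2(\R;H)$. If $u\in\mathcal X$ and $p$ is a smooth scalar function, then
\begin{equation}\label{eq:commute}
\int pu\,dt\in H^2,\qquad B\int pu\,dt=\int p\,Bu\,dt .
\end{equation}
The first statement follows by integrating by parts, and the second by mollifying $u$ in time and using \eqref{eq:adm}.

Unless we say otherwise, positive constants $C$ and $c$ depend only on the geometry, meaning $D$, the metric, and $\omega$ or $\Gamma$. Constants without a subscript need not be the same at each occurrence.

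\section{Heat equation}\label{S:heat}

The following inequality is due to Fursikov and Imanuvilov \cite{fi}, and the form of the constant is due to Fern\'andez-Cara and Zuazua \cite{fcz}. We quote it, for the Euclidean metric, only for comparison.

\begin{theorem}\label{thm:heat}
Let $\omega\subset D$ be open and nonempty and let $0<T\le1$. Every solution of $u'+Au+au=0$ satisfies
\[
|u(T)|\le e^{C(1/T+L^{2/3}+LT)}\|1_\omega u\|_{(0,T)} .
\]
\end{theorem}

The only part of the parabolic theory that our proofs quote is the construction of the weight.

\begin{lemma}\label{lem:psi}
There exists $\psi\in C^\infty(\overline D)$ with $\nabla\psi\ne0$ on $\overline D\setminus\omega$ and $\partial_\nu\psi\le0$ on $\partial D\setminus\Gamma$.
\end{lemma}

\begin{proof}
For nonempty open $\omega$ there is a smooth $\psi$ that is positive in $D$, vanishes on $\partial D$, and has no critical point in $\overline D\setminus\omega$; see \cite[Lemma 1.1]{fi} or \cite[Lemma 2.68]{coron}. This settles the interior case. In the boundary case, enlarge $D$ by pushing a small piece of $\Gamma$ outward. Apply the same result to the larger domain, with a ball outside $\overline D$ in the role of $\omega$, and restrict to $\overline D$.
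\end{proof}

\section{Main results}\label{S:main}

Given a constant $C_*$, put
\[
K=\exp\big(C_*(T^{-1}+L^{2/3}+LT)\big)
\]
and consider the two smallness conditions
\begin{align}
C_*\sqrt\e\,\big(T^{-1}+L^{2/3}\big)&\le1,\label{eq:smallA}\\
C_*\sqrt\e\,\big(T^{-1}+Le^{C_*/T}\big)&\le1.\label{eq:smallB}
\end{align}
For fixed $T$ and $L$, both hold for all small $\e$. We begin with the observability inequality, from which the other results follow.

\begin{theorem}[Uniform observability]\label{thm:obs}
There exist $C_*,c_*>0$, depending only on the geometry, such that the following hold for $0<T\le1$ and every solution of \eqref{eq:adj} on $[0,T]$.
\begin{enumerate}
\item If \eqref{eq:smallA} holds, then
\begin{equation}\label{eq:relaxed}
E_0(T)\le K\big(\|Bu\|_{(0,T)}+e^{-c_*T/\e}E_0(0)\big).
\end{equation}
\item If Assumption \ref{as:W} and \eqref{eq:smallB} hold, then
\begin{equation}\label{eq:exact}
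E_m(T)\le K\|Bu\|_{(0,T)} .
\end{equation}
\end{enumerate}
\end{theorem}

Section \ref{S:obs} derives this theorem from the estimates of Sections \ref{S:energy}--\ref{S:gauss}. The next result, proved in Section \ref{S:control}, uses the same constants.

\begin{theorem}[Uniform controllability]\label{thm:control}
Let $0<T\le1$ and $Y_0=(y_0,y_1)\in H^{1-m}\times H^{-m}$.
\begin{enumerate}
\item If Assumption \ref{as:W} and \eqref{eq:smallB} hold, then \eqref{eq:wave}, respectively \eqref{eq:bdry}, has a null control with $\|h\|_{(0,T)}\le K[Y_0]_\e$.
\item If $\omega$ is any nonempty open set and \eqref{eq:smallA} holds, then \eqref{eq:wave} has a control with $\|h\|_{(0,T)}\le K[Y_0]_\e$ and
\[
[Y(T)]_\e\le Ke^{-c_*T/\e}[Y_0]_\e .
\]
\end{enumerate}
\end{theorem}

Null controls for $T>1$ are obtained by extending those for $T=1$ by zero. Our last theorem, proved in Section \ref{S:conv}, identifies the limits of the controls.

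\begin{theorem}[Convergence]\label{thm:conv}
Consider the interior case under Assumption \ref{as:W}. Fix $T>0$ and $(y_0,y_1)\in H^1\times H$. Write $y^\e$ for the solution of \eqref{eq:wave} with control $h^\e$, and $y$ for the solution of \eqref{eq:heat} with control $h$.
\begin{enumerate}
\item If null controls $h^\e$ converge weakly to $h$ in $L^2(0,T;U)$ along a sequence $\e\to0$, then $y^\e\to y$ in $C([0,T];H)$ and $y(T)=0$.
\item Suppose that $y(T')=0$ and $h=0$ on $(T',T)$ for some $T'<T$. Then for all small $\e$ there are null controls $h^\e$ such that
\[
\|h^\e-h\|_{(0,T)}+\sup_{t\in[0,T]}|y^\e(t)-y(t)|=O(\sqrt\e).
\]
\end{enumerate}
\end{theorem}

The least norm of a null control of \eqref{eq:heat} is a nonincreasing function of $T$. By Theorem \ref{thm:conv}, the least norm of a null control of \eqref{eq:wave} converges to it at each point of continuity, and so for all but countably many $T$.

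\begin{remark}\label{rem:sharp}
Assumption \ref{as:W} is necessary. Suppose that, with $f=a=0$ and for a single pair $(\e,T)$, every state has a null control. By \eqref{eq:subst} and reversibility, the system with operator $\partial_s^2+A-k^2$ is exactly controllable. Exact controllability is preserved in any larger time under a compact perturbation of the generator, provided that no eigenvector of the perturbed adjoint is annihilated by the observation \cite{do}. Lemma \ref{lem:elliptic} below shows that no eigenfunction of $A$ satisfies $Bv=0$. Hence the free wave equation is exactly controllable, which is Assumption \ref{as:W} by duality.

When $L=0$, condition \eqref{eq:smallB} reads $T\ge C_*\sqrt\e$. This is optimal up to the constant unless $\omega$ is dense, because waves travel at speed $\e^{-1/2}$. We do not know whether the factor $e^{C_*/T}$ in \eqref{eq:smallB} is needed.
\end{remark}

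\begin{remark}
Take $T=1$, $\gamma=\e^{-1/2}$ and $s=\gamma t$. Under Assumption \ref{as:W}, Theorem \ref{thm:control} shows that
\[
y_{ss}+\gamma y_s-\Delta y+f(s,x,y)=1_\omega h
\]
is exactly controllable in $H^1\times H$ in time $\gamma$ whenever $\gamma\ge C(1+L)$. To reach a nonzero target, let $\bar y$ be the uncontrolled solution that ends at the target, and apply the theorem to the nonlinearity $f(s,x,\bar y+y)-f(s,x,\bar y)$. Thus, in contrast with the undamped situation of \cite{llz}, the GCC suffices once the damping is large.
\end{remark}

\section{Estimates on the energy}\label{S:energy}

Throughout this section $\e\le1$. If $Pu=F$, then for $r=0,1$,
\begin{equation}\label{eq:energy}
\tfrac12(E_r^2)'+|u'|_{r-1}^2=\Re(F,u')_{r-1},\qquad E_r(t)^2\le E_r(0)^2+\tfrac12\int_0^t|F|_{r-1}^2\,ds .
\end{equation}
We also need the following bounds on overdamped and underdamped modes, which are due to Salins.

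\begin{lemma}[{\cite[Lemma 5.1]{salins}}]\label{lem:modes}
Let $\alpha>0$ and let $\e g''+g'+\alpha g=0$ with $g(0)=0$, $g'(0)=1$. For $t\ge0$,
\begin{align*}
|g(t)|&\le4\e e^{-\alpha t}, & |g'(t)|&\le2e^{-\alpha t} &&\text{if }4\e\alpha\le1,\\
|g(t)|&\le2\sqrt{\e/\alpha}\,e^{-t/(4\e)}, & |g'(t)|&\le2e^{-t/(4\e)} &&\text{if }4\e\alpha>1.
\end{align*}
\end{lemma}

\begin{lemma}\label{lem:energy}
Let $u$ solve \eqref{eq:adj} on $[0,t]$, where $0<t\le1$. Then
\begin{gather}
\sup_{[0,t]}|u|\le e^{4Lt}E_0(0),\qquad E_0(t)\le C(1+L)e^{4Lt}E_0(0),\label{eq:growth}\\
E_1(t)\le7e^{-t/(4\e)}E_1(0)+\big(7t^{-1/2}+Le^{4Lt}\big)E_0(0).\label{eq:smooth}
\end{gather}
For every interval $I\subset[0,t]$ of length $\delta$,
\begin{equation}\label{eq:equip}
E_0(t)\le Ce^{4Lt}(1+L+\delta^{-1})^3\|u\|_I .
\end{equation}
\end{lemma}

\begin{proof}
Write $u=u^0+u^1$, where $Pu^0=0$ and $u^1$ has zero initial data. By \eqref{eq:energy}, $|u^0|\le E_0(0)$. The Duhamel kernel for $u^1$ acts on each mode as multiplication by $g/\e$, and $|g|\le4\e$ in both cases of Lemma \ref{lem:modes}. Hence
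\[
|u(t)|\le E_0(0)+4L\int_0^t|u|\,ds .
\]
Gr\"onwall's inequality gives the first bound in \eqref{eq:growth}, and \eqref{eq:energy} gives the second.

The mode with eigenvalue $\alpha$ and data $(x_0,x_1)$ is $x=x_0(g'+g/\e)+x_1g$, and $x'=-x_0\alpha g/\e+x_1g'$. Put $b=\sqrt{\e/\alpha}$ and $\beta=\min\{\alpha,1/(4\e)\}$. Lemma \ref{lem:modes} gives $|g|\le\min\{4\e,2b\}e^{-\beta t}$, and therefore
\[
\big(|x|^2+b^2|x'|^2\big)^{1/2}\le7e^{-\beta t}\big(|x_0|^2+b^2|x_1|^2\big)^{1/2}.
\]
Multiply by $\sqrt\alpha$, use $\sqrt\alpha e^{-\alpha t}\le t^{-1/2}$ on the overdamped modes, and sum the squares. This bounds the contribution of $u^0$ to \eqref{eq:smooth}. The contribution of $u^1$ is at most $L\|u\|_{(0,t)}$ by \eqref{eq:energy}.

For \eqref{eq:equip}, take a cutoff $\chi\in C_c^\infty(I)$ that equals $1$ on the middle half of $I$ and satisfies $|\chi^{(j)}|\le C\delta^{-j}$ for $j\le2$. Pairing the equation with $\chi^2A^{-1}u$ gives
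\[
\e\int\chi^2|u'|_{-1}^2=\int\chi^2\big(|u|^2+\Re(au,u)_{-1}\big)+\frac12\int\big(\e(\chi^2)''-(\chi^2)'\big)|u|_{-1}^2 .
\]
Consequently $E_0(t_1)^2\le C\delta^{-1}(1+L+\delta^{-2})\|u\|_I^2$ for some $t_1\in I$. Now apply \eqref{eq:growth} on $[t_1,t]$.
\end{proof}

\section{A Carleman estimate that is uniform in the mass}\label{S:carleman}

Assumption \ref{as:W} is not used in this section. We start with a stationary estimate, proved by the classical commutator computation \cite{fi,lr}. We include the proof because we need $\Im\zeta$ to be unrestricted.

\begin{lemma}\label{lem:elliptic}
There exist a positive $\varphi\in C^\infty(\overline D)$, $\kappa\in(0,1]$ and $\lambda_*\ge1$ such that for $\lambda\ge\lambda_*$, $\zeta\in\C$ with $\Re\zeta\le2\kappa\lambda^2$, and $v\in H^2$,
\[
\lambda^{3/2}|e^{\lambda\varphi}v|\le C|e^{\lambda\varphi}(A-\zeta)v|+C\lambda^{3/2}|e^{\lambda\varphi}Bv|_U .
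\]
\end{lemma}

\begin{proof}
Take $\psi$ from Lemma \ref{lem:psi} and let $b=\max|\nabla^2\psi|$. Set $\varphi=e^{\beta\psi}$ and $q=4\beta b\varphi$. The quadratic form $4\nabla^2\varphi(\xi,\bar\xi)+q|\xi|^2$ is nonnegative, and
\[
p:=4\nabla^2\varphi(\nabla\varphi,\nabla\varphi)-q|\nabla\varphi|^2\ge4\beta^3\varphi^3|\nabla\psi|^2\big(\beta|\nabla\psi|^2-2b\big).
\]
Fix $\beta$ so large that $p>0$ on the compact set $\overline D\setminus\omega$.

Let $V=e^{\lambda\varphi}v$ and $g=e^{\lambda\varphi}(A-\zeta)v$. Then $g=g_1+g_2$, where
\begin{equation}\label{eq:conj}
\begin{aligned}
g_1&=-\Delta V-(\lambda^2|\nabla\varphi|^2+\Re\zeta)V,\\
g_2&=2\lambda\nabla\varphi\cdot\nabla V+\lambda(\Delta\varphi)V-i(\Im\zeta)V.
\end{aligned}
\end{equation}
Since $(g_1,V)$ is real, $\Im\zeta$ does not contribute to $\Re(g_1,g_2)$. Integration by parts, with $V=0$ on $\partial D$, yields
\begin{align*}
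2\Re(g_1,g_2)={}&4\lambda\int_D\nabla^2\varphi(\nabla V,\nabla\overline V)-2\lambda\int_{\partial D}\partial_\nu\varphi\,|\partial_\nu V|^2\\
&+\int_D\big(4\lambda^3\nabla^2\varphi(\nabla\varphi,\nabla\varphi)-\lambda\Delta^2\varphi\big)|V|^2,\\
\Re(g_1,qV)={}&\int_Dq|\nabla V|^2-\int_D\big(\tfrac12\Delta q+\lambda^2q|\nabla\varphi|^2+q\Re\zeta\big)|V|^2 .
\end{align*}
Insert these identities in
\[
|g|^2\ge|g_1|^2+2\Re(g_1,g_2)\ge\lambda\Re(g_1,qV)-\tfrac14\lambda^2|qV|^2+2\Re(g_1,g_2).
\]
The interior gradient terms have a nonnegative sum, and $\partial_\nu\varphi\le0$ outside $\Gamma$. Therefore
\[
|g|^2\ge\lambda^3\int_Dp|V|^2-C(\kappa\lambda^3+\lambda^2)|V|^2-C\lambda\int_\Gamma|\partial_\nu V|^2,
\]
with $C$ independent of $\kappa$. Since $p\ge c-C1_\omega$ and $\partial_\nu V=e^{\lambda\varphi}\partial_\nu v$, it suffices to take $\kappa$ small and $\lambda_*$ large.
\end{proof}

The Laplace transform in time turns $P$ into $A+\e z^2+z$. Lemma \ref{lem:elliptic} covers the low time frequencies. At the remaining ones the friction term gives a stronger bound that needs no observation.

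\begin{lemma}\label{lem:parabola}
There exists $c_0\in(0,1/2]$ such that for $\lambda_*\le\lambda\le c_0/\sqrt\e$, $z\in\C$ with $|\Re z|\le\kappa\lambda^2$, and $v\in H^2$,
\[
\lambda^{3/2}|e^{\lambda\varphi}v|\le\frac C{1+\e|z|}\big|e^{\lambda\varphi}(A+\e z^2+z)v\big|+C\lambda^{3/2}|e^{\lambda\varphi}Bv|_U .
\]
\end{lemma}

\begin{proof}
Write $z=-\sigma+i\tau$ and $\zeta=-\e z^2-z$. Because $\e|\sigma|\le1/4$,
\[
\Re\zeta=\sigma-\e\sigma^2+\e\tau^2\le\kappa\lambda^2+\e\tau^2,\qquad|\Im\zeta|=|(1-2\e\sigma)\tau|\ge|\tau|/2 .
\]
If $\e\tau^2\le\kappa\lambda^2$, then $\e|z|\le1$ and Lemma \ref{lem:elliptic} applies.

Suppose that $\e\tau^2>\kappa\lambda^2$. Then $\lambda^2\le C\lambda\sqrt\e|\tau|\le Cc_0|\tau|$. In the notation of \eqref{eq:conj}, the real and imaginary parts of $(g,V)$ give
\[
|\nabla V|^2\le|g||V|+C\e\tau^2|V|^2,\qquad\tfrac12|\tau||V|\le|g|+C\lambda|\nabla V| .
\]
Combining them,
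\[
\tfrac12|\tau||V|\le2|g|+C\big(\lambda^2+\lambda\sqrt\e|\tau|\big)|V|\le2|g|+Cc_0|\tau||V|,
\]
where $C$ does not depend on $c_0$. For small $c_0$ we get $|\tau||V|\le8|g|$. This proves the lemma, since $\lambda^2(1+\e|z|)\le C|\tau|$.
\end{proof}

\begin{theorem}\label{thm:carleman}
There exists $r_0\ge4$ with the following property. Let $\lambda_*\le\lambda\le c_0/\sqrt\e$, let $I$ be an interval with center $t_c$ and length $\delta\ge r_0/\lambda$, and set
\[
W=e^{\theta(t)+\lambda\varphi(x)},\qquad\theta(t)=-\kappa\lambda^2(t-t_c)^2/\delta .
\]
If $u\in\mathcal X$ and $F,G\in L^2(\R;H)$ are supported in $I$ and $Pu=F+\e G'$, then
\begin{equation}\label{eq:carleman}
\lambda^{3/2}\|Wu\|\le C\big(\|WF\|+\|WG\|+\lambda^{3/2}\|WBu\|\big).
\end{equation}
\end{theorem}

\begin{proof}
Suppose first that $\theta$ is replaced by an affine function of slope $\sigma$, where $|\sigma|\le\kappa\lambda^2$. The transform $\hat u(z)=\int e^{-zt}u\,dt$ satisfies
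\[
(A+\e z^2+z)\hat u=\hat F+\e z\hat G .
\]
So \eqref{eq:carleman} follows from \eqref{eq:commute}, Lemma \ref{lem:parabola} and Plancherel's theorem on the line $\Re z=-\sigma$.

The quadratic weight satisfies $|\theta'|\le\kappa\lambda^2$ on $I$ and $|\theta''|\le2\lambda^3/r_0$. Let $l=r_0^{1/2}\lambda^{-3/2}$. Take a smooth partition $\sum_j\chi_j^2=1$ of the form $\chi_j(t)=\chi(t/l-j)$, with $\chi$ supported in $[-1,1]$. If the support of $\chi_j$ meets $I$, then on that support $\theta$ differs by at most $4$ from an affine function whose slope is at most $\kappa\lambda^2$ in absolute value. Moreover $P(\chi_ju)=F_j+\e G_j'$, where
\[
F_j=\chi_jF-\e\chi_j'G+(\chi_j'-\e\chi_j'')u,\qquad G_j=\chi_jG+2\chi_j'u .
\]
Since $\e\le l$, both functions are bounded pointwise by $C(|F|+|G|+l^{-1}|u|)$, and they vanish outside the support of $\chi_j$. Apply the affine case to each $\chi_ju$ and sum the squares. This gives \eqref{eq:carleman} with the additional term $Cr_0^{-1/2}\lambda^{3/2}\|Wu\|$ on the right, where $C$ does not depend on $r_0$. That term is absorbed when $r_0$ is large.
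\end{proof}

\begin{lemma}\label{lem:interp}
There exist $C_1\ge1$ and $c_1\in(0,1]$ such that, if
\[
C_1(1+L)^{2/3}\le\lambda\le c_0/\sqrt\e\qquad\text{and}\qquad C_1/\lambda\le\delta\le1,
\]
then every solution of \eqref{eq:adj} on $I=[t,t+\delta]$ satisfies
\[
E_0(t+\delta)\le e^{C_1\lambda+4L\delta}\big(\|Bu\|_I+e^{-c_1\lambda^2\delta}E_0(t)\big).
\]
\end{lemma}

\begin{proof}
Let $\chi$ be the cutoff from the proof of \eqref{eq:equip}. Apply Theorem \ref{thm:carleman} to $\chi u$, with $F=-a\chi u+(\chi'-\e\chi'')u$ and $G=2\chi'u$. For large $C_1$ the term $a\chi u$ is absorbed by the left side.

We have $|\chi'|+\e|\chi''|\le C\lambda$, and $\theta\le-\kappa\lambda^2\delta/16$ wherever these derivatives do not vanish. On $I'=[t_c-1/\lambda,t_c+1/\lambda]$ we have $\chi=1$ and $\theta\ge-\lambda$. Since $\theta\le0$ everywhere,
\[
\|u\|_{I'}\le e^{C\lambda}\big(\|Bu\|_I+e^{-\kappa\lambda^2\delta/16}\|u\|_I\big).
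\]
By \eqref{eq:equip}, $E_0(t+\delta)\le e^{C\lambda+4L\delta}\|u\|_{I'}$. By \eqref{eq:growth}, $\|u\|_I\le e^{4L\delta}E_0(t)$. For large $C_1$ we have $4L\le\kappa\lambda^2/32$, and the lemma follows with $c_1=\kappa/32$.
\end{proof}

\section{An estimate with a Gaussian weight in time}\label{S:gauss}

In this section Assumption \ref{as:W} holds. We first express it as an operator identity that depends analytically on a spectral parameter. Passing from waves to other evolutions by a transform in time is the idea behind \cite{russell,phung,miller-trans}.

\begin{lemma}\label{lem:bezout}
There exist entire functions $R:\C\to\mathcal L(H,H^m)$ and $J:\C\to\mathcal L(U,H^m)$ such that for all $\zeta,\mu\in\C$ and $v\in H^2$,
\begin{gather}
v=R(\zeta)(A-\zeta)v+J(\zeta)Bv,\label{eq:bezout}\\
(1+|\mu|)^{1-m}\|R(\mu^2)\|+\|J(\mu^2)\|\le Ce^{S|\Im\mu|}.\label{eq:bezout-bound}
\end{gather}
\end{lemma}

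\begin{proof}
Define $\Psi:H^m\to L^2(0,S;U)$ by $(\Psi v)(s)=B\cos(sA^{1/2})v$. By \eqref{eq:adm} and Assumption \ref{as:W}, $\Psi$ is bounded and has a bounded left inverse $\Psi^+$. For $\zeta=\mu^2$ and $g\in H$, let $Z(\zeta)g$ be the solution of $x''+Ax=-\cos(s\mu)g$ with zero data. By uniqueness, for $v\in H^2$,
\[
\cos(sA^{1/2})v=\cos(s\mu)v+Z(\zeta)(A-\zeta)v .
\]
Applying $\Psi^+B$ gives \eqref{eq:bezout} with
\[
R(\zeta)=\Psi^+BZ(\zeta),\qquad J(\zeta)b=\Psi^+[\cos(s\mu)b].
\]
These are entire because $\cos(s\mu)$ is an entire function of $\mu^2$. The bound on $J$ is immediate, and for $m=1$ the bound on $R$ follows from \eqref{eq:adm}. For $m=0$, integrate by parts in Duhamel's formula to get
\[
(Z(\zeta)g)(s)=-\int_0^s\frac{\sin(r\mu)}\mu\cos\big((s-r)A^{1/2}\big)g\,dr,
\]
and use $|\sin(r\mu)/\mu|\le C(1+|\mu|)^{-1}e^{S|\Im\mu|}$ for $0\le r\le S$.
\end{proof}

The next theorem is the central estimate of the paper. The factor $k^{-1}$ is what will absorb the potential.

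\begin{theorem}\label{thm:gauss}
For each $\eta\in(0,1/2]$ there exists $C=C(\eta)$ with the following property. Let $M\ge1$ and $k\ge C\sqrt M$, and write $\|\cdot\|_*=\|e^{-Ms^2}\cdot\|$. Suppose that $w\in\mathcal X$ is supported in $\{2M|s|\le(1-\eta)k\}$ and that
\[
w''+(A-k^2)w=F+G'
\]
with compactly supported $F,G\in L^2(\R;H)$. Then
\[
\|w\|_*\le e^{CM}\mathcal N,\qquad\text{where}\quad\mathcal N=k^{-1}\|F\|_*+\|G\|_*+\|Bw\|_* .
\]
\end{theorem}

\begin{proof}
Constants in this proof may depend on $\eta$, and we assume from the start that $k\ge8\sqrt M/\eta$.

\emph{Step 1: a transform in time.} We use windowed Fourier transforms with Hermite windows. Let $\gamma_n(s)=(-d/ds)^ne^{-2Ms^2}$ and $\tilde\gamma_n(s)=e^{Ms^2}\gamma_n(s)$. The formula for the norms of the Hermite polynomials gives
\[
\int\tilde\gamma_n^2\,ds=n!\,(4M)^n\int\tilde\gamma_0^2\,ds .
\]
For $z=\rho+i\tau$, $s_0=\rho/(2M)$, and a compactly supported $L^2$ function $v$ with values in $H$ or $U$, define
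\begin{align*}
\T_nv(z)&=c_Me^{Ms_0^2}\int e^{-zs}\gamma_n(s-s_0)v(s)\,ds\\
&=c_M\int e^{-i\tau s}\tilde\gamma_n(s-s_0)e^{-Ms^2}v(s)\,ds .
\end{align*}
Apply Plancherel's theorem in $\tau$ and integrate in $\rho$. For a suitable $c_M>0$, independent of $n$, we obtain
\begin{equation}\label{eq:iso}
\|\T_nv\|_{L^2(\C)}=\sqrt{n!\,(4M)^n}\,\|v\|_* .
\end{equation}
Integration by parts shows that $\T_n(v')=z\T_nv+\T_{n+1}v$.

Put $w_n=\T_nw$, $\zeta(z)=k^2-z^2$ and $b(z)=k+|z|$. By \eqref{eq:commute}, $w_n(z)\in H^2$ and $Bw_n=\T_nBw$. The equation for $w$ becomes
\begin{equation}\label{eq:chain}
(A-\zeta)w_n+2zw_{n+1}+w_{n+2}=g_n:=\T_nF+z\T_nG+\T_{n+1}G .
\end{equation}
Since $\sqrt M\le k$, \eqref{eq:iso} implies
\begin{equation}\label{eq:gn}
\|b^{-1}g_n\|_{L^2(\C)}+\|Bw_n\|_{L^2(\C)}\le3\sqrt{(n+1)!\,(4M)^n}\,\mathcal N .
\end{equation}
We must estimate $\|w\|_*=\|w_0\|_{L^2(\C)}$.

\emph{Step 2: large $|\rho|$.} Let $\Sigma=\{|\rho|\le(1-\eta/2)k\}$. If $z\notin\Sigma$ and $s$ is in the support of $w$, then $|s-s_0|\ge\eta k/(4M)$. The function $\tilde\gamma_0^2$ is proportional to a Gaussian density of variance $1/(4M)$. Plancherel's theorem and Chebyshev's inequality therefore give
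\begin{equation}\label{eq:outside}
\|w_0\|_{L^2(\C\setminus\Sigma)}\le\frac{2\sqrt M}{\eta k}\|w\|_*\le\frac14\|w\|_* .
\end{equation}

\emph{Step 3: nonresonant modes.} Let $\Pi=\Pi(z)$ be the orthogonal projection onto the modes with $|\alpha_j-\zeta(z)|\le40\sqrt M\,b(z)$. From \eqref{eq:chain} with $n=0$,
\[
|(1-\Pi)w_0|\le\frac1{40\sqrt M}\big(b^{-1}|g_0|+2|w_1|+k^{-1}|w_2|\big).
\]
By \eqref{eq:iso} and \eqref{eq:gn},
\begin{equation}\label{eq:nonres}
\|(1-\Pi)w_0\|_{L^2(\C)}\le\mathcal N+\frac{4+4\sqrt2}{40}\|w\|_*\le\mathcal N+\frac14\|w\|_* .
\end{equation}

\emph{Step 4: resonant modes.} Fix $z\in\Sigma$ with $\Pi(z)\ne0$. We have
\[
\Re\zeta=k^2-\rho^2+\tau^2\ge\tfrac\eta2k^2+\tau^2\ge cb^2,\qquad|\Im\zeta|\le40\sqrt M\,b .
\]
So the principal square root $\mu$ of $\zeta$ satisfies $\Re\mu\ge cb$ and $|\Im\mu|\le C\sqrt M$. If $k/\sqrt M$ is large enough, every eigenvalue selected by $\Pi$ is at least $cb^2$. Hence
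\begin{equation}\label{eq:Pi}
\|\Pi\|_{\mathcal L(H^m,H)}\le Cb^{-m}.
\end{equation}

For $\xi\in\C$, choose a square root $\tilde\mu$ of $\zeta(z+\xi)$ with $|\tilde\mu+\mu|\ge|\tilde\mu-\mu|$. Then $|\tilde\mu+\mu|\ge|\mu|$ and
\[
|\tilde\mu-\mu|\,|\tilde\mu+\mu|\le2|z||\xi|+|\xi|^2 .
\]
Either $|\tilde\mu-\mu|\le|\xi|$, or this inequality gives $|\tilde\mu-\mu|\le2|z||\xi|/|\mu|+|\xi|$. In both cases $|\tilde\mu-\mu|\le C|\xi|$. It follows that
\[
|\Im\tilde\mu|\le C(\sqrt M+|\xi|),\qquad b\le C(1+|\tilde\mu|)(1+|\xi|).
\]
Keeping $\Pi=\Pi(z)$ fixed, expand
\[
\Pi R(\zeta(z+\xi))=\sum_{n\ge0}R_n\xi^n,\qquad\Pi J(\zeta(z+\xi))=\sum_{n\ge0}J_n\xi^n,
\]
as operators with values in $H$. By \eqref{eq:bezout-bound} and \eqref{eq:Pi}, their norms are at most $b^{-1}e^{C(\sqrt M+|\xi|)}$ and $e^{C(\sqrt M+|\xi|)}$ respectively. Cauchy's estimate on the circle $|\xi|=n+1$ gives, uniformly in $z$,
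\begin{equation}\label{eq:cauchy}
b\|R_n\|+\|J_n\|\le e^{C\sqrt M}\,C^n/n! .
\end{equation}

Apply $\Pi$ to \eqref{eq:bezout} at the point $\zeta(z+\xi)=\zeta-2z\xi-\xi^2$ and compare the coefficients of $\xi^n$. With $R_{-1}=R_{-2}=0$, we find
\[
R_n(A-\zeta)v+2zR_{n-1}v+R_{n-2}v+J_nBv=\delta_{n0}\,\Pi v,\qquad v\in H^2 .
\]
Take $v=w_n(z)$ and sum over $n$. By the Cauchy--Schwarz inequality, $\T_nv(z)=O(\sqrt{n!\,(4M)^n})$ for each of $v=w,F,G,Bw$. Together with \eqref{eq:chain} and \eqref{eq:cauchy}, this shows that all of the series converge absolutely. After shifting indices and using \eqref{eq:chain},
\[
\Pi w_0=\sum_{n\ge0}\big(R_ng_n+J_nBw_n\big).
\]
Now \eqref{eq:gn} and \eqref{eq:cauchy} yield
\begin{equation}\label{eq:res}
\|\Pi w_0\|_{L^2(\Sigma)}\le e^{C\sqrt M}\sum_{n\ge0}\frac{(C\sqrt M)^n}{\sqrt{n!}}\,\mathcal N\le e^{CM}\mathcal N,
\end{equation}
where we used $\sum_nx^n/\sqrt{n!}\le\sqrt2e^{x^2}$.

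Adding \eqref{eq:outside}, \eqref{eq:nonres} and \eqref{eq:res}, we get $\|w\|_*\le\frac12\|w\|_*+e^{CM}\mathcal N$, which proves the theorem.
\end{proof}

\section{Observability -- Proof of Theorem \ref{thm:obs}}\label{S:obs}

The first part follows from Lemma \ref{lem:interp} by Miller's telescoping argument \cite{miller-lr}, stopped at the largest admissible value of $\lambda$. Remainders of the same kind arise from discrete Carleman estimates \cite{bhl}.

\begin{proof}[Proof of Theorem \ref{thm:obs}, part 1]
Put $r=3C_1/c_1$ and
\[
\Lambda=\max\{C_1(1+L)^{2/3},\,4r/T\}.
\]
If $C_*$ is large, \eqref{eq:smallA} implies $\Lambda\le c_0/\sqrt\e$. Choose $\lambda_0\in[\Lambda,2\Lambda)$ and an integer $N\ge0$ such that the sequence $\lambda_j=2^j\lambda_0$ has $\lambda_N=c_0/\sqrt\e$. Define $t_0=T$ and $t_{j+1}=t_j-r/\lambda_j$, and note that $t_N\ge T/2$. Set
\[
\Ob=\|Bu\|_{(0,T)},\qquad x_j=e^{-2C_1\lambda_j-4Lt_j}E_0(t_j).
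\]
For $j<N$, Lemma \ref{lem:interp} on $[t_{j+1},t_j]$ with $\lambda=\lambda_j$ gives
\[
x_j\le e^{-C_1\lambda_j}\Ob+x_{j+1}.
\]
The same lemma on $[0,t_N]$ with $\lambda=\lambda_N$ gives
\[
x_N\le e^{-C_1\lambda_N}\Ob+e^{-c_1c_0^2T/(2\e)}E_0(0).
\]
Since $\sum_je^{-C_1\lambda_j}\le1$, adding these inequalities yields
\[
E_0(T)\le e^{4C_1\Lambda+4LT}\big(\Ob+e^{-c_1c_0^2T/(2\e)}E_0(0)\big).
\]
This is \eqref{eq:relaxed} with $c_*=c_1c_0^2/2$.
\end{proof}

To remove the remainder we need an observability inequality on a short interval. Its constant may be exponentially large in $1/\e$, as long as the exponent is proportional to the length of the interval.

\begin{theorem}\label{thm:crude}
Under Assumption \ref{as:W} there exists $C_2$ such that, if $0<\delta\le1/4$ and
\begin{equation}\label{eq:smallC}
C_2\sqrt\e\,\big(\delta^{-1}+Le^{C_2/\delta}\big)\le1,
\end{equation}
then every solution of \eqref{eq:adj} on $[0,\delta]$ satisfies
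\[
E_0(\delta/2)\le e^{C_2\delta/\e}\|Bu\|_{(0,\delta)} .
\]
\end{theorem}

We postpone the proof to Subsection \ref{S:crude} and first complete the proof of the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:obs}, part 2]
Let $K'$ stand for any quantity of the form $\exp(C(T^{-1}+L^{2/3}+LT))$. Set $\delta=T\min\{1/4,c_*/(4C_2)\}$. After we enlarge $C_*$, condition \eqref{eq:smallB} implies \eqref{eq:smallC}. It also allows us to use part 1 on the interval $[\delta/2,T/2]$, whose length is at least $T/4$. With $\Ob=\|Bu\|_{(0,T)}$ we obtain
\begin{equation}\label{eq:half}
E_0(T/2)\le K'\big(\Ob+e^{-c_*T/(4\e)}e^{C_2\delta/\e}\Ob\big)\le2K'\Ob .
\end{equation}
If $m=0$, then \eqref{eq:exact} follows from \eqref{eq:growth}.

Let $m=1$. Use \eqref{eq:subst} with $t_0=T/2$ and $0\le s\le S$. By \eqref{eq:smallB} we may assume that $L\le k$ and that $kT$ exceeds any given constant, in particular $S$. Since $w''+Aw=(k^2-a)w$, Assumption \ref{as:W} and \eqref{eq:adm} give
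\[
|w(0)|_1+|w'(0)|\le C\|Bw\|_{(0,S)}+Ck^2\|w\|_{(0,S)} .
\]
Because $\sqrt\e\,u'(T/2)=w'(0)-kw(0)$, this and \eqref{eq:growth} imply
\[
E_1(T/2)\le e^{Ck}\big(\Ob+E_0(T/2)\big).
\]
Apply \eqref{eq:smooth} on $[T/2,T]$. The factor $e^{-T/(8\e)}=e^{-k^2T/2}$ compensates for $e^{Ck}$, so $E_1(T)\le K'(\Ob+E_0(T/2))$. By \eqref{eq:half}, this proves \eqref{eq:exact} after a final enlargement of $C_*$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:crude}}\label{S:crude}

Fix $\eta=c_1c_0^2\in(0,1/4]$. Solutions of \eqref{eq:kg} can grow at an exponential rate close to $k$. The next lemma says that those with a negligible observation grow at a rate of at most $(1-2\eta)k$.

\begin{lemma}\label{lem:rate}
There exists $C$ such that, if $k\ge C(1+L)$ and $C\le l\le k$, then every solution of \eqref{eq:kg} on $[-1,l+1]$ satisfies
\[
\|w\|_{(l,l+1)}\le e^{Ck+kl}\big(\|Bw\|_{(0,l)}+e^{-2\eta kl}\|w\|_{(-1,0)}\big).
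\]
\end{lemma}

\begin{proof}
Define $u$ by \eqref{eq:subst} with $t_0=0$. Apply Lemma \ref{lem:interp} with $\lambda=c_0/\sqrt\e=2c_0k$ and $\delta=l/(2k)$. Then $\lambda\delta=c_0l$ and $c_1\lambda^2\delta=2\eta kl$, so
\[
E_0(\delta)\le e^{Ck}\big(\|Bw\|_{(0,l)}+e^{-2\eta kl}E_0(0)\big).
\]
By \eqref{eq:equip} on $[-1/(2k),0]$,
\begin{equation}\label{eq:Ew}
E_0(0)\le e^{Ck}\|w\|_{(-1,0)} .
\end{equation}
By \eqref{eq:growth}, $\|w\|_{(l,l+1)}\le Ce^{k(l+1)}E_0(\delta)$. These three inequalities prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crude}]
Use \eqref{eq:subst} with $t_0=\delta/2$. Then $w$ solves \eqref{eq:kg} on $[-\ell,\ell]$, where $\ell=k\delta$. Set $M=(1-\eta)/(2\delta)$, so that
\begin{equation}\label{eq:M}
M\ge1,\qquad2M\ell=(1-\eta)k .
\end{equation}
Condition \eqref{eq:smallC} says that $2k\ge C_2(\delta^{-1}+Le^{C_2/\delta})$. Hence $\ell$, $k/M$ and $k/(1+L)$ are all at least $C_2/2$, and $Le^{C_2M}/k\le2/C_2$. The constants $C$ below do not depend on $C_2$, which we take as large as necessary.

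Define
\[
X=\|e^{-Ms^2}w\|_{(-\ell,\ell)},\qquad\Ob_w=\|Bw\|_{(-\ell,\ell)} .
\]
Let $X_+$ and $X_-$ be the norms of $e^{-Ms^2}w$ on $(\ell-1,\ell)$ and $(-\ell,-\ell+1)$. Take $\chi\in C_c^\infty(-\ell,\ell)$ that equals $1$ on $[-\ell+1,\ell-1]$ and is bounded in $C^2$ by an absolute constant. Theorem \ref{thm:gauss} applies to $\chi w$ with $F=-a\chi w-\chi''w$ and $G=2\chi'w$. It gives
\[
X\le e^{CM}\big(Lk^{-1}X+X_++X_-+\Ob_w\big).
\]
The first term on the right is absorbed. Since $M\le k$,
\begin{equation}\label{eq:X}
X\le e^{Ck}\big(X_++X_-+\Ob_w\big).
\end{equation}

To estimate $X_+$, apply Lemma \ref{lem:rate} with $l=\eta\ell$, translated so that its last interval is $(\ell-1,\ell)$. Its first interval is then
\[
I_1=(\ell-l-2,\ \ell-l-1)\subset(0,(1-\eta)\ell).
\]
By \eqref{eq:M},
\[
X_+\le e^{k-M\ell^2}\|w\|_{(\ell-1,\ell)},\qquad\|w\|_{I_1}\le e^{M(1-\eta)^2\ell^2}X,
\]
and
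\[
M\ell^2-M(1-\eta)^2\ell^2=(1-\eta)\big(1-\tfrac\eta2\big)kl\ge\big(1-\tfrac32\eta\big)kl .
\]
The weight thus decays faster than the rate $(1-2\eta)k$ allowed by Lemma \ref{lem:rate}, and we conclude that
\[
X_+\le e^{Ck\ell}\Ob_w+e^{Ck-\eta^2k\ell/2}X .
\]
The function $w(-s)$ solves an equation of the form \eqref{eq:kg} with the same $L$, so $X_-$ satisfies the same bound. Insert both bounds in \eqref{eq:X}. Since $\ell\ge C_2/2$ is large, the multiples of $X$ on the right are absorbed, and $X\le e^{Ck\ell}\Ob_w$.

It remains to return to $u$. As in \eqref{eq:Ew},
\[
E_0(\delta/2)\le e^{Ck}\|w\|_{(-1,0)}\le e^{Ck+M}X .
\]
Also $\Ob_w\le\sqrt{2k}\,e^{k\ell}\|Bu\|_{(0,\delta)}$. Because $k\ell=\delta/(4\e)$, the theorem follows.
\end{proof}

\section{Controllability -- Proof of Theorem \ref{thm:control}}\label{S:control}

Set $\varrho=0$ for part 1 and $\varrho=e^{-c_*T/\e}$ for part 2. In both cases Theorem \ref{thm:obs} gives
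\begin{equation}\label{eq:both}
E_m(T)\le K\big(\|Bu\|_{(0,T)}+\varrho E_m(0)\big)
\end{equation}
for every potential bounded by $L$. We look for a control such that
\begin{equation}\label{eq:goal}
\|h\|_{(0,T)}\le K[Y_0]_\e,\qquad[Y(T)]_\e\le\varrho K[Y_0]_\e .
\end{equation}
The argument is the standard combination of duality and a fixed point theorem.

Consider first the linear systems, that is, \eqref{eq:wave} with $f=ay$, or \eqref{eq:bdry}. The pairing
\[
\{(y_0,y_1),(u_0,u_1)\}=\langle y_0+\e y_1,u_0\rangle+\e\langle y_0,u_1\rangle
\]
makes $[\cdot]_\e$ the dual of the norm $(|u_0|_m^2+\e|u_1|_{m-1}^2)^{1/2}$. Let $u$ solve \eqref{eq:adj} with the potential $a(T-t,x)$, and write $\mathbf u=(u,u')$. Integration by parts, or in the boundary case the definition of a solution by transposition, gives
\begin{equation}\label{eq:duality}
\{Y(T),\mathbf u(0)\}=\{Y_0,\mathbf u(T)\}+(-1)^m\int_0^T\big(h(t),Bu(T-t)\big)_U\,dt .
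\end{equation}
By \eqref{eq:both}, the map $(Bu,\varrho\mathbf u(0))\mapsto\{Y_0,\mathbf u(T)\}$ is a well defined linear functional. Its norm is at most $K[Y_0]_\e$ when pairs are given the sum of the two norms. The Hahn--Banach theorem provides $h$ and $Z$, with $\|h\|_{(0,T)}$ and $[Z]_\e$ both at most $K[Y_0]_\e$, such that the right side of \eqref{eq:duality} equals $\varrho\{Z,\mathbf u(0)\}$ for every $u$. Thus $Y(T)=\varrho Z$, which proves \eqref{eq:goal}.

Now consider the semilinear equation, with $\e$ fixed. For $v\in L^2(0,T;H)$ and $n\ge1$, set
\[
a_n[v]=\frac{f(t,x,v)\,v}{v^2+n^{-2}} .
\]
Then, pointwise,
\[
|a_n[v]|\le L,\qquad|a_n[v]v-f(t,x,v)|\le L/n .
\]
Let $\Phi_n(v)$ be the set of solutions of the linear equation with potential $a_n[v]$ and initial state $Y_0$ whose controls satisfy \eqref{eq:goal}. This set is nonempty and convex. By \eqref{eq:energy} and Gr\"onwall's inequality, all of these solutions lie in a bounded subset of $C([0,T];H^1)\cap C^1([0,T];H)$. They therefore lie in a compact convex set $\mathcal C\subset L^2(0,T;H)$ that does not depend on $n$ or $v$.

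The graph of $\Phi_n$ is closed. Indeed, suppose that $v_j\to v$ and $y_j\to y$ in $L^2(0,T;H)$, with $y_j\in\Phi_n(v_j)$. Along a subsequence the controls converge weakly, and $a_n[v_j]y_j\to a_n[v]y$ by dominated convergence. The solution of $Py=F$ and its final state depend weakly continuously on $F$, and the constraints \eqref{eq:goal} are weakly closed. Hence $y\in\Phi_n(v)$.

The Kakutani--Fan--Glicksberg theorem gives $y_n\in\Phi_n(y_n)$. Along a subsequence, $y_n$ converges to some $y\in\mathcal C$, the controls converge weakly, and $a_n[y_n]y_n\to f(t,x,y)$ in $L^2(0,T;H)$. The same passage to the limit shows that $y$ solves \eqref{eq:wave} and that \eqref{eq:goal} holds. \qed

\section{Convergence -- Proof of Theorem \ref{thm:conv}}\label{S:conv}

In this section $\e\le1$, and constants may also depend on $T$ and $L$. We first compare the two equations when they are driven by the same control.

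\begin{lemma}\label{lem:compare}
Let $y^\e$ and $y$ solve \eqref{eq:wave} and \eqref{eq:heat} with the same $h$, and put $b=|y_0|_1+|y_1|+\|h\|_{(0,T)}$. Then on $[0,T]$,
\[
|y^\e-y|+|y^\e+\e y_t^\e-y|+\sqrt\e\,|y^\e|_1\le C\sqrt\e\,b .
\]
\end{lemma}

\begin{proof}
The identity in \eqref{eq:energy} with $r=1$, Gr\"onwall's inequality and parabolic regularity give
\[
\sup_{[0,T]}\big(|y^\e|_1+\sqrt\e\,|y_t^\e|\big)+\|y_t^\e\|_{(0,T)}+\|Ay\|_{(0,T)}\le Cb .
\]
Let $v=y^\e-y$ and $q=v+\e y_t^\e$. Then $q'+Av=f(y)-f(y^\e)$ and $q(0)=\e y_1$. Pairing with $q$,
\[
\frac12\frac d{dt}\big(|q|^2+\e|y^\e|_1^2\big)+|v|_1^2=\e(Ay,y_t^\e)+\big(f(y)-f(y^\e),q\big).
\]
This identity holds for each Fourier mode, and the modes can be summed after integrating in time. The time integral of the first term on the right is at most $C\e b^2$. Since $|v|\le|q|+C\sqrt\e\,b$, the second term is at most $C|q|^2+C\e b^2$. Gr\"onwall's inequality gives $|q|^2+\e|y^\e|_1^2\le C\e b^2$, and the bound on $|v|$ follows.
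\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Let $\tilde y^\e$ solve the heat equation \eqref{eq:heat} with the control $h^\e$. Whenever the $h^\e$ are bounded, Lemma \ref{lem:compare} gives
\begin{equation}\label{eq:tilde}
\sup_{[0,T]}|y^\e-\tilde y^\e|=O(\sqrt\e).
\end{equation}

In part 1, the functions $\tilde y^\e$ are bounded in $C([0,T];H^1)\cap H^1(0,T;H)$, and so they are relatively compact in $C([0,T];H)$. Every limit point solves \eqref{eq:heat} with the control $h$ and hence equals $y$. By \eqref{eq:tilde}, $y^\e\to y$ in $C([0,T];H)$. In particular $y(T)=0$.

For part 2, take $h^\e=h$ on $(0,T')$. Since $y(T')=0$, Lemma \ref{lem:compare} gives
\[
[(y^\e(T'),y_t^\e(T'))]_\e=O(\sqrt\e).
\]
Let $T''=\min\{T,T'+1\}$. For small $\e$, Theorem \ref{thm:control} provides a control of norm $O(\sqrt\e)$ on $(T',T'')$ that brings this state to rest. Let $h^\e$ be that control on $(T',T'')$ and zero afterwards. Then $h^\e$ is a null control and $\|h^\e-h\|_{(0,T)}=O(\sqrt\e)$. The solution of \eqref{eq:heat} is a Lipschitz function of the control, so $\sup_{[0,T]}|\tilde y^\e-y|=O(\sqrt\e)$. Together with \eqref{eq:tilde}, this completes the proof.
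\end{proof}

\begin{thebibliography}{99}

\bibitem{blr} C. Bardos, G. Lebeau and J. Rauch, \emph{Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary}, SIAM J. Control Optim. 30 (1992), 1024--1065.

\bibitem{bhl} F. Boyer, F. Hubert and J. Le Rousseau, \emph{Discrete Carleman estimates for elliptic operators and uniform controllability of semi-discretized parabolic equations}, J. Math. Pures Appl. 93 (2010), 240--276.

\bibitem{coron} J.-M. Coron, \emph{Control and Nonlinearity}, Math. Surveys Monogr. 136, Amer. Math. Soc., 2007.

\bibitem{do} M. Duprez and G. Olive, \emph{Compact perturbations of controlled systems}, Math. Control Relat. Fields 8 (2018), 397--410.

\bibitem{dzz} T. Duyckaerts, X. Zhang and E. Zuazua, \emph{On the optimality of the observability inequalities for parabolic and hyperbolic systems with potentials}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 25 (2008), 1--41.

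\bibitem{fcz} E. Fern\'andez-Cara and E. Zuazua, \emph{The cost of approximate controllability for heat equations: the linear case}, Adv. Differential Equations 5 (2000), 465--514.

\bibitem{fi} A. V. Fursikov and O. Yu. Imanuvilov, \emph{Controllability of Evolution Equations}, Lecture Notes Series 34, Seoul National University, 1996.

\bibitem{llt} I. Lasiecka, J.-L. Lions and R. Triggiani, \emph{Non homogeneous boundary value problems for second order hyperbolic operators}, J. Math. Pures Appl. 65 (1986), 149--192.

\bibitem{lr} G. Lebeau and L. Robbiano, \emph{Contr\^ole exact de l'\'equation de la chaleur}, Comm. Partial Differential Equations 20 (1995), 335--356.

\bibitem{llz} Z. Liao, Q. L\"u and X. Zhang, \emph{Observability of wave equations with time- and space-dependent potentials: a counterexample under GCC and a positive criterion on the disk}, arXiv:2610.25327 (2026).

\bibitem{lzz} A. L\'opez, X. Zhang and E. Zuazua, \emph{Null controllability of the heat equation as singular limit of the exact controllability of dissipative wave equations}, J. Math. Pures Appl. 79 (2000), 741--808.

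\bibitem{lz} A. L\'opez and E. Zuazua, \emph{Null controllability of the 1-d heat equation as limit of the controllability of dissipative wave equations}, C. R. Acad. Sci. Paris S\'er. I Math. 327 (1998), 753--758.

\bibitem{miller-trans} L. Miller, \emph{The control transmutation method and the cost of fast controls}, SIAM J. Control Optim. 45 (2006), 762--772.

\bibitem{miller-lr} L. Miller, \emph{A direct Lebeau--Robbiano strategy for the observability of heat-like semigroups}, Discrete Contin. Dyn. Syst. Ser. B 14 (2010), 1465--1485.

\bibitem{phung} K. D. Phung, \emph{Null controllability of the heat equation as singular limit of the exact controllability of dissipative wave equation under the Bardos--Lebeau--Rauch geometric control condition}, Comput. Math. Appl. 44 (2002), 1289--1296.

\bibitem{russell} D. L. Russell, \emph{A unified boundary controllability theory for hyperbolic and parabolic partial differential equations}, Stud. Appl. Math. 52 (1973), 189--211.

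\bibitem{salins} M. Salins, \emph{Smoluchowski--Kramers approximation for the damped stochastic wave equation with multiplicative noise in any spatial dimension}, Stoch. Partial Differ. Equ. Anal. Comput. 7 (2019), 86--122. Numbering refers to the arXiv version of January 2018.

\bibitem{zhang} X. Zhang, \emph{Remarks on the controllability of some quasilinear equations}, arXiv:0904.2427 (2009).

\end{thebibliography}
\end{document}
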